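\documentclass[11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{introquestion}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\bp}{\mathbf p}
\newcommand{\diamd}{\blacklozenge}

\title{Instantons, sections of ruled surfaces,\\ and planar Dehn twist relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lantern relation rewrites the boundary multitwist of a four-holed sphere as a different product of positive Dehn twists. It is shown that the $p$-th power of the boundary multitwist of an $n$-holed sphere admits no such rewriting once $n>4p$, although it admits one for $n=3p+1$. Homological arguments give only a quadratic bound. This yields the uniqueness of Stein fillings for a family of Seifert fibered spaces with arbitrarily many singular fibers. Both results follow from a sharp inequality for disjoint smoothly embedded spheres in blown-up rational ruled surfaces, proved with instantons. The inequality also gives an incidence theorem for smooth arrangements of sections, with a constant independent of their degree.
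\end{abstract}

\tableofcontents

\section{Introduction}

The Bogomolov inequality restricts the ways in which curves on a complex surface can meet. Panov \cite{Pa} used its parabolic version to constrain complex line arrangements, and de Borbon and Panov \cite{dBP} extended this to higher dimensions. The analytic content of the inequality is that an anti-self-dual connection has non-negative energy. This makes sense on any smooth 4-manifold, provided that something other than complex geometry supplies the connection.

In this paper the connection is supplied by a Donaldson invariant of a ruled surface. We obtain an inequality for smoothly embedded spheres, and apply it to relations in planar mapping class groups, to Stein fillings, and to arrangements of spheres.

\subsection*{Positive factorizations of boundary multitwists}

Let $P_n$ be a sphere with $n\geqslant 3$ holes, and let $\delta_1,\ldots,\delta_n$ be the right-handed Dehn twists about its boundary components. For a tuple $\bp=(p_1,\ldots,p_n)$ of positive integers set
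\[
  \phi_\bp:=\delta_1^{p_1}\cdots\delta_n^{p_n},\qquad e(\bp):=\sum_{i=1}^n\frac1{p_i}.
\]
A \emph{positive factorization} of $\phi_\bp$ expresses it as a product of right-handed Dehn twists about curves that do not bound disks. The factorization is \emph{trivial} if every curve is boundary parallel, in which case it is a reordering of the product above. Non-trivial examples include the lantern relation and the daisy relations, which realize rational blowdowns \cite{EMV}.

Let $\nu(p)$ be the largest $n$ for which $(\delta_1\cdots\delta_n)^p$ has a non-trivial positive factorization.

\begin{introquestion}\label{q:nu}
How fast does $\nu(p)$ grow?
\end{introquestion}

This is our quantitative formulation of a case of the classification problem for Stein fillings discussed below. The standard tool for such problems, introduced by Plamenevskaya and Van Horn-Morris \cite{PV}, records which holes are enclosed by each curve. Here that record is a binary code with $n$ words, any two at Hamming distance $2p$. A theorem of Deza \cite{De} on such codes gives
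\begin{equation}\label{eq:deza}
  \nu(p)\leqslant p^2+p+2 .
\end{equation}
A projective plane of order $p$ produces a code of exactly this size, so counting cannot do better in general. Ruberman and Starkston \cite{RS} used branched covers to exclude particular configurations, including the planes over finite fields. We know of no earlier subquadratic bound.

\begin{introthm}\label{thm:nu}
For every $p\geqslant1$ we have
\[
  3p+1\leqslant \nu(p)\leqslant 4p .
\]
The upper bound is attained for $p=1$ and $p=2$.
\end{introthm}

Thus the growth is linear. The upper bound improves \eqref{eq:deza} for all $p\geqslant 3$. We do not determine the exact value of $\nu(p)$ in that range.

The upper bound comes from a statement about arbitrary exponents. It says that if $e(\bp)>4$, every factorization becomes trivial after capping off a small set of holes.

\begin{introthm}\label{thm:fact}
Suppose $e(\bp)>4$. For any positive factorization of $\phi_\bp$ there is a set of holes $I\subset\{1,\ldots,n\}$ such that:
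\begin{itemize}
\item[(i)] each curve of the factorization has at most one hole of $I$ on one of its two sides;
\item[(ii)] $\sum_{k\notin I}1/p_k<1$;
\item[(iii)] $p_k\geqslant |I|-2$ for every $k\notin I$.
\end{itemize}
\end{introthm}

\begin{introcor}\label{cor:unique}
If $e(\bp)>4$ and $n>2\max_i p_i+1$, then every positive factorization of $\phi_\bp$ is trivial. In particular this holds if $n>4\max_i p_i$.
\end{introcor}

\begin{proof}
Let $p=\max_i p_i$. By (ii) we have $n-|I|\leqslant p-1$. If some hole is not in $I$, then (iii) gives $|I|\leqslant p+2$, and hence $n\leqslant 2p+1$. So $I$ contains every hole, and (i) says that every curve is boundary parallel.
\end{proof}

The constant $4$ is optimal. For every $p$, the tuple $(p,\ldots,p,1)$ of length $3p+1$ has $e(\bp)=4$ and admits a non-trivial factorization; see Subsection \ref{subsec:examples}.

\subsection*{Stein fillings of Seifert fibered spaces}

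Let $W_\bp$ be the star-shaped plumbing with a central sphere of square $-n$ and with $n$ arms, the $i$-th being a chain of $p_i-1$ spheres of square $-2$. Its boundary $Y_\bp$ is Seifert fibered with Euler number $-e(\bp)$. The plumbing is the total space of the Lefschetz fibration over the disk given by the trivial factorization of $\phi_\bp$ \cite{GM}. Let $\xi_\bp$ be the contact structure on $Y_\bp$ supported by the open book $(P_n,\phi_\bp)$.

For $\bp=(1,\ldots,1)$ this is a lens space, and McDuff \cite{Mc} showed that the minimal filling is unique up to diffeomorphism unless $n=4$. For Seifert fibered spaces with many singular fibers the classification of fillings is open. Starkston \cite{St} treated plumbings whose central weight exceeds the number of arms in absolute value, which here means that some $p_i$ equals $1$, by relating fillings to symplectic line arrangements. Plamenevskaya and Starkston \cite{PS} proved uniqueness for plumbings without bad vertices whose spheres all have square at most $-5$. They also showed that plumbings with long arms of $(-2)$-spheres can have fillings that are not Milnor fibers. The following gives uniqueness in the presence of such arms.

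\begin{introcor}\label{cor:stein}
If $e(\bp)>4$ and $n>2\max_i p_i+1$, then every minimal strong symplectic filling of $(Y_\bp,\xi_\bp)$, and in particular every Stein filling, is diffeomorphic to $W_\bp$.
\end{introcor}

\begin{proof}
By Wendl's theorem \cite{We}, a minimal strong filling of a contact manifold supported by a planar open book is diffeomorphic to the Lefschetz fibration given by a positive factorization of the monodromy. Now apply Corollary \ref{cor:unique}.
\end{proof}

\subsection*{Disjoint spheres in ruled surfaces}

A positive factorization of $\phi_\bp$ determines a blown-up ruled surface with $n$ disjoint sections of squares $-p_i$. Our main result applies to any smooth spheres with the homological behavior of sections.

\begin{introthm}\label{thm:main}
Let $X$ be a blow-up of an $S^2$-bundle over $S^2$, with fiber class $F$. Let $S_1,\ldots,S_n\subset X$ be disjoint smoothly embedded spheres with $S_i\cdot F=1$ and $S_i^2=-p_i<0$. Suppose that $e:=\sum 1/p_i>4$. Then there is a class $G\in H_2(X;\Z)$ with $G^2=0$ and $G\cdot F=1$ such that
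\[
  c:=\sum_{i=1}^n\frac{(G\cdot S_i)^2}{p_i}
  \qquad\text{satisfies}\qquad c<1,\qquad ec\leqslant(1+c)^2 .
\]
\end{introthm}

Homologically, $G$ is a second ruling of $X$, and the theorem says that most of the spheres lie in its fibers. The threshold $4$ and the last inequality are both sharp; see Example \ref{ex:daisy}.

We outline the proof. There is an $SO(3)$-bundle on $X$ whose instantons have energy $1$ and which is non-trivial on each $S_i$. If the metric is stretched along the boundaries of the neighborhoods of the spheres, then the $i$-th neighborhood absorbs energy at least $1/(4p_i)$. So for $e>4$ there are no instantons. On the other hand, the Donaldson invariant of this bundle is non-zero in a standard chamber. A wall must therefore separate the two chambers, and we show that this wall determines $G$.

The quantization of energy near a lens space goes back to Fintushel and Stern \cite{FS} and Furuta \cite{Fu}. Kronheimer \cite{Kr} let $(-2)$-spheres absorb all the energy of an instanton in order to compute an invariant of the K3 surface. Our analysis of the wall is analogous to Reider's analysis of a destabilizing line bundle \cite{Re}.

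Theorem \ref{thm:main} also has a consequence in incidence geometry. An \emph{arrangement of degree $d$} is a collection of homologous smoothly embedded spheres $C_1,\ldots,C_n$ in an $S^2$-bundle over $S^2$, with $C_i\cdot F=1$ and $C_i^2=d$. We require that each \emph{multiple point}, meaning a point on two or more spheres, has an oriented chart in which the spheres through it are distinct complex lines in $\C^2$.

\begin{introthm}\label{thm:arr}
Suppose an arrangement of $n$ spheres of degree $d$ has a multiple point that lies on at most $n-2$ spheres. Then some sphere contains at least $d+n/4$ multiple points.
\end{introthm}

For complex lines with no point on more than $2n/3$ of them, Langer's inequality \cite{La} gives the better bound $1+n/3$. Theorem \ref{thm:arr} requires no complex structure and is uniform in $d$.

\subsection*{Outline}

Section \ref{sec:prelim} recalls the relevant Donaldson invariant and the Lefschetz fibration of a factorization. The invariant is computed in Section \ref{sec:comp}. Theorem \ref{thm:main} is proved in Section \ref{sec:ineq}. In Section \ref{sec:appl} we deduce Theorems \ref{thm:fact} and \ref{thm:arr}, and give the examples that complete the proof of Theorem \ref{thm:nu}.

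\subsection*{Conventions}

All manifolds and surfaces are smooth and oriented. We identify $H_2$ and $H^2$ of a closed 4-manifold by Poincar\'e duality. Blowing up means taking a connected sum with $\overline{\CP}^2$.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the results that we use from the literature.

\subsection{Ruled surfaces and walls}\label{subsec:walls}

Let $X$ be the blow-up of an $S^2$-bundle over $S^2$ at $N\geqslant1$ points in distinct fibers, with exceptional classes $E_1,\ldots,E_N$. The fiber through the first point splits into two exceptional spheres, in the classes $E_1$ and $F-E_1$. Blowing down the second instead of the first interchanges the trivial and non-trivial bundles. So, after possibly replacing $E_1$ by $F-E_1$, we may assume
\[
  X=(S^2\times S^2)\# N\overline{\CP}^2 .
\]
Let $F'$ be the class of the other factor, so that $F^2=F'^2=0$ and $F\cdot F'=1$. The \emph{forward cone} is the component of $\{h\in H^2(X;\R):h^2>0\}$ that contains $F+F'$. Every $h$ in this cone has $F\cdot h>0$.

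A \emph{wall class} is an integral class $\zeta$ with $\zeta\equiv F \pmod 2$ and $\zeta^2=-4$. Its \emph{wall} is the intersection of $\zeta^\perp$ with the forward cone. The walls are locally finite, and the components of their complement are called \emph{chambers}.

Any class congruent to $F$ modulo $2$ can be written as
\begin{equation}\label{eq:zeta}
  \zeta=kF+2aF'+2\sum_j b_jE_j,\qquad k\text{ odd},\qquad \zeta^2=4(ak-|b|^2).
\end{equation}
Here $\zeta\cdot F=2a$ and $\zeta\cdot F'=k$. The classes $F+F'$ and $F+3F'$ pair with $\zeta$ to give odd numbers, so they lie on no wall.

\subsection{The Donaldson invariant}

Let $V\to X$ be the $SO(3)$-bundle with $w_2(V)\equiv F$ and $p_1(V)=-4$. The energy of an $SO(3)$-connection $A$ is the Chern--Weil integral
\[
  \kappa(A)=-\frac14\int p_1(A).
\]
If $A$ is anti-self-dual, the integrand defining $\kappa(A)$ is a fixed positive multiple of $|F_A|^2$. Connections on $V$ have $\kappa=1$.

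For a metric $g$, write $M(g)$ for the moduli space of all anti-self-dual connections on $V$. Its expected dimension is $8\kappa-3(1+b^+)=2$. A sequence of such connections cannot bubble: the limit would be flat, whereas $X$ is simply connected and $w_2(V)\neq0$. So $M(g)$ is compact, and the same holds over compact families of metrics.

The \emph{period point} $\omega(g)$ is the class of the self-dual harmonic form that has square $1$ and lies in the forward cone. The space $M(g)$ contains a reducible if and only if $\omega(g)$ lies on a wall. For generic $g$ it is a closed oriented surface, and we set
\[
  D(g):=\langle \mu(F),[M(g)]\rangle,
\]
where $\mu$ is Donaldson's map \cite[Chapters 5 and 9]{DK}.

\begin{theorem}[Kotschick \cite{Ko}; see also \cite{KoM}]\label{thm:wall}
The number $D(g)$ depends only on the chamber containing $\omega(g)$. It extends to a function $D(h)$ of classes $h$ in the forward cone that lie on no wall, constant on chambers, such that
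\[
  D(h)-D(h')=\sum_{\zeta\cdot h>0>\zeta\cdot h'}\pm\frac12\,\zeta\cdot F .
\]
The sum is over wall classes $\zeta$, and is finite.
\end{theorem}

This is the compact case of the wall-crossing formula. In a generic path of metrics, each reducible has a neighborhood which is a cone on $\CP^1$, and $\mu(F)$ evaluates to $\pm\frac12\zeta\cdot F$ on its link.

\begin{lemma}\label{lem:empty}
If $M(g)$ is empty, then $\omega(g)$ lies on no wall and $D(\omega(g))=0$.
\end{lemma}

\begin{proof}
There are no reducibles, so $\omega(g)$ lies on no wall. By compactness $M(g')$ is empty for all $g'$ near $g$. We may choose such a $g'$ which is generic and has its period point in the same chamber.
\end{proof}

\subsection{Lefschetz fibrations}\label{subsec:lef}

Consider a factorization of $\phi_\bp$ into right-handed Dehn twists about curves $\gamma_1,\ldots,\gamma_N$. Capping off the holes gives a genus zero Lefschetz fibration $X\to S^2$ with $N$ nodal fibers. The holes give disjoint sections $S_1,\ldots,S_n$ with $S_i^2=-p_i$. Conversely, such a fibration with sections determines a factorization. See \cite[Chapter 8]{GS} for background.

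The $j$-th nodal fiber consists of two exceptional spheres, corresponding to the two sides of $\gamma_j$. Blowing down one sphere $E_j$ in each of these fibers gives an $S^2$-bundle, so $X$ is as in Subsection \ref{subsec:walls}. Moreover,
\begin{equation}\label{eq:01}
  E_j\cdot S_i\in\{0,1\}\qquad\text{for all } i,j,
\end{equation}
and the value records the side of $\gamma_j$ on which the $i$-th hole lies. This description is preserved when $E_j$ is replaced by $F-E_j$.

\section{Computations for ruled surfaces}\label{sec:comp}

In this section we show that the invariant can vanish only beyond a wall of a particular kind. We start from a chamber in which the moduli space is empty. The following is a case of a well-known fact about bundles of odd fiber degree on ruled surfaces, compare \cite{Qi}.

\begin{lemma}\label{lem:kahler}
We have $D(F+3F')=0$.
\end{lemma}

\begin{proof}
Realize $X$ as a blow-up of $\CP^1\times\CP^1$ at distinct points. For small $\varepsilon>0$ the class
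\[
  H=F+3F'-\varepsilon\sum_j E_j
\]
is K\"ahler and lies in the chamber of $F+3F'$. We may assume $\varepsilon\sqrt N<1$. By Lemma \ref{lem:empty} it suffices to show that $M(g)$ is empty for a K\"ahler metric $g$ in this class.

An element of $M(g)$ determines an $H$-semistable holomorphic bundle $\mathcal E$ of rank two with $c_1=F$ and $c_2=1$ \cite[Section 6.1]{DK}. It has odd degree on the fibers of class $F'$, so its restriction to a general such fiber has a unique line subbundle of maximal degree. These subbundles define a saturated line subsheaf $L\subset\mathcal E$, and we have an exact sequence
\[
  0\to L\to\mathcal E\to (\det\mathcal E)\otimes L^{-1}\otimes \mathcal I_Z\to0
\]
with $Z$ of dimension zero or empty. Put $\zeta=2c_1(L)-F$. Then $\zeta\cdot F'>0$, and computing $c_2$ gives $\zeta^2=-4+4\,\mathrm{length}(Z)\geqslant-4$. In the notation of \eqref{eq:zeta},
\[
  k\geqslant1,\qquad ak\geqslant|b|^2-1,\qquad \zeta\cdot H=2a+3k+2\varepsilon\sum_j b_j .
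\]

If $b=0$, then either $a\geqslant0$ or $(a,k)=(-1,1)$, and so $\zeta\cdot H>0$. If $b\neq0$, then $a\geqslant 0$, and we claim that $2a+3k\geqslant3|b|$. This is clear for $|b|^2=1$. For $|b|^2\geqslant2$ it follows from
\[
  (2a+3k)^2\geqslant24ak\geqslant24(|b|^2-1)\geqslant12|b|^2 .
\]
Since $|2\varepsilon\sum b_j|\leqslant 2\varepsilon\sqrt N|b|<2|b|$, we again have $\zeta\cdot H>0$. In both cases $L$ contradicts semistability.
\end{proof}

\begin{prop}\label{prop:wallexists}
Suppose that $h$ is in the forward cone, lies on no wall, and has $D(h)=0$. Then there is a wall class $\zeta$ with $\zeta\cdot F>0>\zeta\cdot h$.
\end{prop}

\begin{proof}
Walls with $\zeta\cdot F=0$ do not contribute to the formula of Theorem \ref{thm:wall}. For any other wall choose the sign of $\zeta$ so that $a\geqslant1$ in \eqref{eq:zeta}. Then $ak=|b|^2-1$, so either $k\geqslant1$ or $\zeta=2F'-F$. In both cases
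\begin{equation}\label{eq:pos}
  \zeta\cdot(F+F')=2a+k>0 .
\end{equation}
On the other hand, $\zeta\cdot(F+3F')=2a+3k$ is negative only for $\zeta=2F'-F$. Thus exactly one contributing wall separates $F+F'$ from $F+3F'$, and Lemma \ref{lem:kahler} gives $D(F+F')=\pm1$.

Since $D(h)=0$, some contributing wall separates $h$ from $F+F'$. By \eqref{eq:pos}, its normalized class has $\zeta\cdot h<0$.
\end{proof}

\section{An inequality for disjoint spheres}\label{sec:ineq}

In this section we prove Theorem \ref{thm:main}. Let $S_1,\ldots,S_n$ be as in that statement, with $e>4$. Then $b^-(X)\geqslant n\geqslant5$, so $X$ has been blown up at least once and Subsection \ref{subsec:walls} applies.

\subsection{Instantons on a disk bundle}

Let $Z$ be the disk bundle over $S^2$ with Euler number $-p<0$. Give it a metric that is a product near the boundary and round on the lens space $\partial Z$. Let $\widehat Z$ be the result of attaching a cylindrical end.

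\begin{lemma}\label{lem:energy}
Let $B$ be a finite energy anti-self-dual connection on an $SO(3)$-bundle over $\widehat Z$ with $w_2\neq0$. Then $\kappa(B)\geqslant 1/(4p)$.
\end{lemma}

\begin{proof}
Along the end, $B$ converges exponentially to a flat connection on $\partial Z$ \cite[Chapter 4]{Do}. The limit has cyclic holonomy, so it is the sum of a trivial real line bundle and a flat complex line bundle $\lambda$.

The restriction $H^2(Z;\Z)\to H^2(\partial Z;\Z)$ is onto. Hence $\lambda$ extends to a line bundle $L$ on $\widehat Z$, with a connection that is flat on the end. If $L$ has degree $j$ on the zero section, the Pontryagin integral of $\underline\R\oplus L$ is $-j^2/p$. This connection has the same flat limit as $B$. The difference of their Pontryagin integrals is therefore the Pontryagin number of a bundle on the double of $Z$, which is an integer. It follows that $4\kappa(B)\in\frac1p\Z$.

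Finally, $B$ is not flat, because $\widehat Z$ is simply connected and $w_2\neq 0$. So $\kappa(B)>0$.
\end{proof}

\subsection{Stretching the necks}

Choose disjoint tubular neighborhoods $Z_i$ of the spheres, and let $W$ be the closure of their complement. Fix a metric on $X$ that is a product, with round cross-section, near each $\partial Z_i$. Let $g_T$ be obtained by inserting a cylinder of length $T$ along each $\partial Z_i$.

\begin{prop}\label{prop:noinst}
The moduli space $M(g_T)$ is empty for all large $T$.
\end{prop}

\begin{proof}
Otherwise there are $T_m\to\infty$ and $[A_m]\in M(g_{T_m})$, each of energy $1$. Apply Uhlenbeck's compactness and removable singularity theorems \cite[Chapter 4]{DK} on an exhaustion of each $\widehat Z_i$. After passing to a subsequence and changing gauge, the $A_m$ converge on compact subsets of $\widehat Z_i$, away from finitely many points, to an anti-self-dual connection $B_i$. The regions used for different $i$ are disjoint, so
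\[
  \sum_i\kappa(B_i)\leqslant1 .
\]
Removing finitely many points does not affect $w_2$. Thus $w_2$ of the bundle carrying $B_i$ evaluates on $S_i$ as $F\cdot S_i=1$. Lemma \ref{lem:energy} now gives $e/4\leqslant1$,  a contradiction.
\end{proof}

\begin{lemma}\label{lem:period}
Along some sequence $T_m\to\infty$, the period points $\omega(g_{T_m})$ converge to a class $\omega$ in the forward cone with $\omega\cdot S_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $\omega_T$ be the self-dual harmonic form representing $\omega(g_T)$. It has $L^2$ norm $1$.

The $S_i$ span a negative definite subspace, so some class $h$ in the forward cone is orthogonal to all of them. It restricts to zero on each $Z_i$, so it is represented by a closed form $\eta$ supported in $W$. Then
\[
  0<\omega(g_T)\cdot h\leqslant\|\eta\|_{L^2(W)},
\]
and the right side is independent of $T$. Since $b^+=1$, this confines the period points to a compact subset of the forward cone. So they converge along a sequence.

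By elliptic estimates we may also assume that the forms $\omega_{T_m}$ converge smoothly on compact subsets of $\widehat Z_i$. The limit is a closed self-dual $L^2$ form. Such forms represent a positive definite subspace of $H^2(Z_i;\R)$ of the same dimension \cite[Section 4]{APS}. As $Z_i$ is negative definite, the limit vanishes. Hence $\omega(g_{T_m})\cdot S_i\to0$.
\end{proof}

\subsection{The separating wall}

Let $\omega$ be as in Lemma \ref{lem:period}. If $v\in H^2(X;\R)$ is orthogonal to $\omega$, then so is $v+\sum_i (v\cdot S_i)S_i/p_i$. The form is negative definite on $\omega^\perp$. Computing the square of this vector gives
\begin{equation}\label{eq:hodge}
  v\cdot\omega=0\quad\Longrightarrow\quad v^2+\sum_i\frac{(v\cdot S_i)^2}{p_i}\leqslant0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any wall class $\zeta$ the numbers $x_i:=\zeta\cdot S_i$ are odd. If $\zeta\cdot\omega=0$, then \eqref{eq:hodge} gives $-4+e\leqslant0$. So $\omega$ lies on no wall, and its chamber contains $\omega(g_{T_m})$ for large $m$. Proposition \ref{prop:noinst} and Lemma \ref{lem:empty} then give $D(\omega)=0$.

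By Proposition \ref{prop:wallexists} there is a wall class $\zeta$ with $z:=\zeta\cdot F>0$ and $\zeta\cdot\omega<0$. Note that $z$ is even. Since $F\cdot\omega>0$, there is $t>0$ such that $\zeta+tF$ is orthogonal to $\omega$. For this vector \eqref{eq:hodge} reads
\begin{equation}\label{eq:key}
  \sum_i\frac{(x_i+t)^2}{p_i}\leqslant4-2tz .
\end{equation}
The left side is non-negative and $z\geqslant2$, so $t\leqslant1$. As $x_i$ is odd, we have $|x_i+t|\geqslant1-t$, and so
\[
  4(1-t)^2\leqslant e(1-t)^2\leqslant 4-2tz .
\]
If $z\geqslant4$ this gives $4t^2\leqslant0$, which is false. Therefore $z=2$.

Define the integral class $G:=(\zeta+F)/2$. Then $G\cdot F=1$ and $G^2=0$. Put
\[
  g_i:=G\cdot S_i,\qquad s:=\sum_i\frac{g_i}{p_i},\qquad u:=1-t\in[0,1).
\]
The $g_i$ are integers, so $|s|\leqslant c$. Since $x_i+t=2g_i-u$, inequality \eqref{eq:key} becomes
\begin{equation}\label{eq:quad}
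  eu^2-4(1+s)u+4c\leqslant0 .
\end{equation}
The discriminant of this quadratic in $u$ must be non-negative, so $ec\leqslant(1+s)^2\leqslant(1+c)^2$.

It remains to show that $c<1$. If $u=0$, then \eqref{eq:quad} gives $c=0$. If $u>0$, then $s\leqslant c$ and $e>4$ give
\[
  4c(1-u)\leqslant4c-4su\leqslant4u-eu^2<4u(1-u),
\]
and so $c<u<1$.
\end{proof}

\section{Planar relations and arrangements}\label{sec:appl}

In this section we combine Theorem \ref{thm:main} with the positivity property \eqref{eq:01}.

\subsection{Sections and a second ruling}

\begin{prop}\label{prop:lattice}
Let $S_1,\ldots,S_n$ be pairwise orthogonal classes in $X$ satisfying $S_i\cdot F=1$, $S_i^2=-p_i$ and \eqref{eq:01}. Let $G$ be an integral class with $G^2=0$ and $G\cdot F=1$, and put $I=\{i:G\cdot S_i=0\}$.
\begin{itemize}
\item[(i)] For each $j$, the numbers $E_j\cdot S_i$ with $i\in I$ are all equal, with at most one exception.
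\item[(ii)] If $|I|\geqslant2$, then $p_k\geqslant|I|-2$ for all $k\notin I$.
\end{itemize}
\end{prop}

\begin{proof}
The classes $\epsilon_j:=E_j-(G\cdot E_j)F$ have square $-1$. They are orthogonal to one another and to $F$ and $G$. Together with $F$ and $G$ they form a basis of $H_2(X;\Z)$. Put $g_i=G\cdot S_i$ and $v_{ij}=S_i\cdot\epsilon_j$. Then $S_i=G+g_iF-\sum_jv_{ij}\epsilon_j$. In terms of the Euclidean inner product of the vectors $v_i=(v_{ij})_j$, we obtain
\begin{equation}\label{eq:gram}
  \langle v_i,v_k\rangle=g_i+g_k\quad(i\neq k),\qquad |v_k|^2=p_k+2g_k .
\end{equation}

For fixed $j$, the numbers $v_{ij}=E_j\cdot S_i-G\cdot E_j$ lie in a set of two consecutive integers. After changing the signs of some $\epsilon_j$, we may therefore assume that all $v_{ij}\geqslant0$. By \eqref{eq:gram} the vectors $v_i$ with $i\in I$ are orthogonal, so their supports are disjoint. This proves (i).

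Now suppose $|I|\geqslant2$ and $k\notin I$. For each $i\in I$ we have $\langle v_i,v_k\rangle=g_k$. Thus $g_k$ is non-negative, and hence at least $1$. If $j$ is in the support of $v_i$, then $v_{i'j}=0$ for any other $i'\in I$, so $v_{lj}\in\{0,1\}$ for every $l$. It follows that $v_k$ has exactly $g_k$ entries equal to $1$ in the support of each $v_i$ with $i\in I$. These supports are disjoint, so
\[
  p_k=|v_k|^2-2g_k\geqslant(|I|-2)g_k\geqslant|I|-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Form $X$ and its sections as in Subsection \ref{subsec:lef}. Take $G$ from Theorem \ref{thm:main} and $I$ from Proposition \ref{prop:lattice}. Then $\sum_{k\notin I}1/p_k\leqslant c<1$, which is (ii). Consequently $\sum_{i\in I}1/p_i>3$, and so $|I|\geqslant4$. Statements (i) and (iii) now follow from Proposition \ref{prop:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
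Let $r_i$ be the number of multiple points on $C_i$, and set $p=\max_i(r_i-d)$. Any two of the spheres meet in exactly $d$ points. The multiple point in the hypothesis lies on some $C_i$ and misses some $C_k$, so $r_i\geqslant d+1$. Thus $p\geqslant1$.

Blow up all the multiple points, and then further points on the individual spheres. This produces disjoint spheres $S_i$ of square $-p$ that satisfy \eqref{eq:01}. Suppose $n>4p$. Then Theorem \ref{thm:main} provides a class $G$, and the associated set $I$ has $n-|I|\leqslant p-1$. Hence $|I|\geqslant 3p+2$, and Proposition \ref{prop:lattice}(ii) forces $I$ to contain every index. By Proposition \ref{prop:lattice}(i), every multiple point lies on at least $n-1$ spheres. This is a contradiction, so $p\geqslant n/4$.
\end{proof}

\subsection{Examples}\label{subsec:examples}

\begin{example}\label{ex:daisy}
In $S^2\times S^2$ take the diagonal and $m\geqslant3$ spheres $S^2\times\{\mathrm{pt}\}$ of class $F'$. Blow up their $m$ intersection points. We obtain $n=m+1$ disjoint sections, $m$ of square $-1$ and one of square $2-m$. The corresponding factorization is the lantern relation for $m=3$, and a daisy relation in general. We have $e=m+1/(m-2)$.

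Each $E_j$ meets exactly two of the $n\geqslant 4$ sections. By Proposition \ref{prop:lattice}(i), no class $G$ is orthogonal to all of them, so every $G$ has $c\geqslant1/(m-2)$.

For $m=3$ we have $e=4$, and the conclusion of Theorem \ref{thm:main} fails. For $m\geqslant4$ the class $G=F'$ has the smallest possible value $c=1/(m-2)$, and it satisfies $ec=(1+c)^2$. $\diamd$
\end{example}

\begin{example}\label{ex:ceva}
For $p\geqslant2$ consider the $3p$ lines in $\CP^2$ given by
\[
  (x^p-y^p)(y^p-z^p)(z^p-x^p)=0 .
\]
They meet in $p^2$ triple points and in the three coordinate points, and each line contains $p+1$ of these. Blow up these points and a general point $q$. Projection from $q$ defines a Lefschetz fibration with $p^2+3$ nodal fibers. The lines become disjoint sections of square $-p$, and the exceptional curve over $q$ is a further disjoint section of square $-1$.

The vanishing cycle of a triple point has three holes on one side and $3p-2$ on the other. So we obtain a non-trivial positive factorization of $\phi_\bp$ for $\bp=(p,\ldots,p,1)$, where $n=3p+1$ and $e(\bp)=4$. Multiplying by $\delta_n^{p-1}$ gives a non-trivial positive factorization of $(\delta_1\cdots\delta_n)^p$. It has $p^2+p+2$ twists rather than $3p^2+p$, so the associated Stein filling has a different Euler characteristic from the plumbing. $\diamd$
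\end{example}

\begin{example}\label{ex:eight}
Choose four general points $q_j=(x_j,y_j)$ in $\CP^1\times\CP^1$. The graphs $x=\varphi(y)$ of rational functions of degree two that pass through them, together with their degenerations, form a pencil. Blowing up the $q_j$ turns this pencil into a ruling of a quartic del Pezzo surface, with four nodal fibers.

The exceptional curve over $q_j$ and the proper transform of $\{x=x_j\}$ are sections of square $-1$. They meet in one point, which lies on the member of the pencil with $\varphi'(y_j)=0$. There are no other intersections among these eight sections. For general $q_j$ the four intersection points lie on distinct smooth fibers.

Blowing them up gives eight disjoint sections of square $-2$ in a fibration with eight nodal fibers. Thus $(\delta_1\cdots\delta_8)^2$ has a positive factorization with at most eight twists. It is non-trivial, because the trivial one has sixteen. $\diamd$
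\end{example}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
The upper bound is Corollary \ref{cor:unique} for $\bp=(p,\ldots,p)$. The lower bound is given by the lantern relation for $p=1$, and by Example \ref{ex:ceva} for $p\geqslant2$. The lantern relation and Example \ref{ex:eight} show that $\nu(1)=4$ and $\nu(2)=8$.
\end{proof}

\end{document}
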